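\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2cm,footskip=1cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Op}{\operatorname{Op}}

\title{Toeplitz operators on CR manifolds\\ and division by the Kohn Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

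\begin{abstract}
Consider a compact CR manifold whose Levi form is non-degenerate. Galasso and Hsiao obtained a commutator formula and a star product for Toeplitz operators acting on its $(0,q)$ forms. We derive both from one division lemma for Taylor series. The proof needs no composition formula for Fourier integral operators and computes no subleading coefficient. It also shows that the bracket in the original statements has to be corrected, by two Reeb terms and by a sign on the positive cone.
\end{abstract}
\tableofcontents

\section{Introduction}

Throughout, $(X,T^{1,0}X)$ is a CR manifold of dimension $2n+1\geq3$ which is compact, connected and orientable. The Szeg\H{o} projector $S^{(q)}$ is the orthogonal projection onto the kernel of the Kohn Laplacian $\Box^q_b$ on $(0,q)$ forms, and a Toeplitz operator is the compression $S^{(q)}PS^{(q)}$ of a pseudodifferential operator $P$. For strongly pseudoconvex $X$ and $q=0$, the singularity of $S^{(q)}$ was found by Boutet de Monvel and Sj\"ostrand \cite{bs}, and the calculus of Toeplitz operators is due to Boutet de Monvel and Guillemin \cite{bdm,bg}. For a non-degenerate Levi form of any signature, Hsiao \cite{hsiao} described $S^{(q)}$, and Galasso and Hsiao \cite{gh} deduced a commutator formula and a star product. Our purpose is to give a simpler proof of these two main results of \cite{gh}.

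We first state the results; the remaining notation is explained in Section~\ref{s:prelim}. Choose a contact form $\omega_0$, with Reeb field $R$ normalized by $\omega_0(R)=-1$. Choose also a Hermitian metric on $\mathbb CTX$, real on $TX$, for which $T^{1,0}X$, $T^{0,1}X$ and $R$ are mutually orthogonal and $\abs R=1$. The hypothesis is that of \cite{gh}.

\begin{ass}\label{ass}
At every point the Levi form has $n_-$ negative and $n_+=n-n_-$ positive eigenvalues, $q=n_-$, and the range of $\Box^q_b$ is closed in $L^2$.
\end{ass}

Then $S^{(q)}=S_-+S_+$, where $S_\mp$ is microlocally supported on the cone
\[\Sigma^\mp=\{(x,\mp t\omega_0(x));\ t>0\},\]
and $S_+$ is smoothing unless $n_-=n_+$. Statements with the lower sign are made only when $n_-=n_+$. Let $L^m$ be the space of classical pseudodifferential operators of order $m$ on $(0,q)$ forms. For $P\in L^m$, write $\sigma_P$ for its principal symbol and put $T_{P,\mp}:=S_\mp PS_\mp$. Remainders are measured in the spaces $\Psi_k(X)$ of operators of Szeg\H{o} type (Definition~\ref{d:szego}); $S^{(q)}$ lies in $\Psi_n(X)$.

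Let $\rho^2$, $\rho>0$, be the principal symbol of $\triangle_b:=\Box^q_b+R^*R$, so that $\rho=t$ on $\Sigma^\mp$. For $j\in\mathbb Z$ put $\hat S^j:=\Cinf(X)\rho^j$. Fix any $\Lambda_j\in L^j$ with principal symbol $\rho^j$, with $\Lambda_0$ the identity, and set
\[\Op(f\rho^j):=f\Lambda_j,\qquad T_{a,\mp}:=T_{\Op(a),\mp}.\]
The usual quantization by charts and a partition of unity is of this form. If $a$, $b$ are scalar symbols, homogeneous of degrees $\ell$, $k$, put $f(x)=a(x,\mp\omega_0(x))$, $g(x)=b(x,\mp\omega_0(x))$ and
\begin{equation}\label{e:bracket}
\{a,b\}_\mp:=\pm\bigl(\{f,g\}+k\,g\,Rf-\ell\,f\,Rg\bigr)\rho^{\ell+k-1}\in\hat S^{\ell+k-1},
\end{equation}
where $\{f,g\}$ is the transversal Poisson bracket \eqref{e:transversal}.

\begin{thm}\label{t:comm}
Let $\ell,k\in\mathbb Z$, and let $P\in L^\ell$ and $Q\in L^k$ have scalar principal symbols. Then $[T_{P,\mp},T_{Q,\mp}]\in\Psi_{n-1+\ell+k}(X)$, and
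\[[T_{P,\mp},T_{Q,\mp}]-T_{i\{\sigma_P,\sigma_Q\}_\mp,\mp}\in\Psi_{n-2+\ell+k}(X).\]
\end{thm}

\begin{cor}
For $f,g\in\Cinf(X)$, the commutator $[T_{f,\mp},T_{g,\mp}]$ equals $\pm iT_{\{f,g\}\rho^{-1},\mp}$ modulo $\Psi_{n-2}(X)$.
\end{cor}

The second result expands the product to all orders.

\begin{thm}\label{t:star}
For $\ell,k\in\mathbb Z$, $a\in\hat S^\ell$ and $b\in\hat S^k$, there are unique $C_{j,\mp}(a,b)\in\hat S^{\ell+k-j}$ such that
\[T_{a,\mp}T_{b,\mp}-\sum_{j=0}^NT_{C_{j,\mp}(a,b),\mp}\in\Psi_{n-N-1+\ell+k}(X)\qquad\text{for all }N\geq0.\]
Each $C_{j,\mp}$ is a universal bidifferential operator of total order at most $2j$, and
\[C_{0,\mp}(a,b)=ab,\qquad C_{1,\mp}(a,b)-C_{1,\mp}(b,a)=i\{a,b\}_\mp.\]
The product $a*b=\sum_{j\geq0}C_{j,\mp}(a,b)\nu^{-j}$ is associative.
\end{thm}

Here \emph{universal} means that the coefficients at a point are obtained, by a rule independent of $X$, from finitely many derivatives at that point of the geometric data, of the phase and amplitude of $S_\mp$, and of the symbols of the $\Lambda_j$.

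\begin{rem}\label{r:bracket}
These are Theorems 1.1 and 1.2 of \cite{gh}, without the restriction $\ell,k\leq0$ and with a corrected bracket. In the arXiv version of \cite{gh}, to which we refer, $\{a,b\}_\mp$ is defined as $\{f,g\}\rho^{\ell+k-1}$ on both cones. On $\Sigma^-$ this agrees with \eqref{e:bracket} if $\ell=k=0$, or if $Rf=Rg=0$. By the uniqueness property \eqref{e:unique} below, the formulas of \cite{gh} hold exactly when the two brackets agree. So every valid case of them is covered here.

The need for a correction can also be seen directly. Take the round sphere in $\mathbb C^{n+1}$, with $q=0$ and $R$ generating $z\mapsto e^{i\theta}z$. Let $P=(1+\triangle_b)^{-1/2}$ and let $Q$ be multiplication by $z_1$. Since $\triangle_bz_1^m=m^2z_1^m$,
\[[T_{P,-},T_{Q,-}]\,z_1^m=\bigl(-m^{-2}+O(m^{-3})\bigr)z_1^{m+1}.\]
This matches the symbol $-z_1\rho^{-2}$ given by Theorem~\ref{t:comm}. But $\{1,z_1\}=0$, so without the Reeb terms the commutator would lie in $\Psi_{n-3}(X)$ and would gain three derivatives.
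\end{rem}

The earlier proofs of such results that we know rest on a composition law for two kernels as singular as the projector. That law is supplied by complex Fourier integral or Hermite operators in \cite{bdm,bg}, by the Heisenberg calculus in \cite{clm}, and, for line bundles, by the kernel calculi of Ma--Marinescu \cite{mm} and Charles \cite{charles}. Galasso and Hsiao compose by complex stationary phase and identify the resulting phase with the original one. They then show that a leading amplitude is determined by its values on the diagonal, and compute the second term of the expansion.

We avoid these steps as follows. With $S=S_-$, a product of Toeplitz operators is $SBS$, where $B=PSQ$ contains only one Szeg\H{o} kernel. Since $\Box^q_b$ annihilates $S$ on both sides, $B$ matters only modulo left and right multiples of $\Box^q_b$. Dividing by $\Box^q_b$ is a triangular problem for Taylor series, with a harmonic oscillator on the diagonal, and the remainder of the division is the Toeplitz symbol. Besides Hsiao's theorem, we use only the basic properties of a single oscillatory integral and the action of a pseudodifferential operator on it. All of these are also used in \cite{gh}, and no result of \cite{gh} is needed.

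Several ingredients are borrowed. Transport operators like that of Lemma~\ref{l:transport} occur in the construction of the projector \cite{mes,hsiao}, and the oscillator is a form of the model operator in \cite{mm}. Discarding amplitudes after a division resembles the use of negligible amplitudes in \cite{bbs}. Formula \eqref{e:onesided} is a one-sided analogue of the fact, proved in \cite{bg}, that a Toeplitz operator is the compression of an operator commuting with the projector. That fact also suggests our choice of $\sigma_Q$ in Section~\ref{s:proofs}. Our notion of depth is a pointwise version of the filtration in \cite{charles}. The passage from a symbol calculus to an associative product follows \cite{guillemin,schli}.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}

Put $E:=T^{*0,q}X$, $\Box:=\Box^q_b$ and $HX:=\ker\omega_0$. We write $A\equiv B$ if $A-B$ has a smooth kernel. All our operators and their adjoints preserve smooth forms, so these congruences can be multiplied. A function \emph{vanishes to order $d$} at a point if its derivatives of order less than $d$ vanish there; for $d\leq0$ this is no condition.

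For $0\leq r\leq\infty$, let $\cJ^r$ be the space of smooth sections of $E\boxtimes E^*$ over $X\times X$ which vanish to order $r$ on the diagonal. We use the same notation for scalar functions. For $c\in\cJ^r$ and $p\in X$, let $[c]_r$ be the Taylor polynomial of degree $r$ of $c(\cdot,p)$ at $p$, \emph{restricted to $H_pX$}. It is a homogeneous polynomial with values in $\operatorname{End}E_p$. If $c^*(x,y):=c(y,x)^*$, then
\begin{equation}\label{e:star}
[c^*]_r(w)=[c]_r(-w)^*,\qquad w\in H_pX.
\end{equation}

\subsection{CR manifolds}\label{s:cr}

The Reeb field satisfies $\omega_0(R)=-1$ and $d\omega_0(R,\cdot)=0$. For $f\in\Cinf(X)$, define the vector field $X_f$ by $\omega_0(X_f)=f$ and $d\omega_0(X_f,\cdot)=-(Rf)\omega_0-df$. By Cartan's formula, $L_{X_f}\omega_0=-(Rf)\omega_0$. The transversal Poisson bracket is
\begin{equation}\label{e:transversal}
\{f,g\}:=d\omega_0(X_f,X_g)=-X_gf-g\,Rf.
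\end{equation}
The Levi form on $T^{1,0}X$ is $\mathcal L(U,\ol V)=-\frac1{2i}d\omega_0(U,\ol V)$. Replacing $\omega_0$ by $-\omega_0$ exchanges $n_-$ with $n_+$ and $S_-$ with $S_+$, and it changes the signs of $R$ and $\{f,g\}$. Hence it suffices to prove the theorems for the upper sign. From now on $S:=S_-$, $T_P:=SPS$ and $T_a:=T_{a,-}$.

Given $p\in X$, choose an orthonormal frame $W_1,\dots,W_n$ of $T^{1,0}X$ near $p$ with $\mathcal L_p(W_j,\ol W_l)=\mu_j\delta_{jl}$, where $\mu_j<0$ exactly for $j\leq q$. Write vectors of $H_pX$ as $\sum(z_jW_j+\ol z_j\ol W_j)$, and put
\[\zeta_j:=z_j\quad(j\leq q),\qquad\zeta_j:=\ol z_j\quad(j>q).\]
Let $e_j$ be the frame dual to $\ol W_j$, and let $e_J$, $\abs J=q$, be the induced frame of $E$. Let $\tau$ be the orthogonal projection of $E_p$ onto the line spanned by $e_{J_0}$, $J_0=\{1,\dots,q\}$. With $\varepsilon_j=e_j\wedge\cdot$, we have $\ddbar_b=\sum\varepsilon_j\ol W_j$ and $\ddbar_b^*=-\sum\varepsilon_j^*W_j$ up to terms of order zero. Therefore
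\begin{equation}\label{e:box}
\Box=-\sum_{j,l}\bigl(\varepsilon_j\varepsilon_l^*\,\ol W_jW_l+\varepsilon_l^*\varepsilon_j\,W_l\ol W_j\bigr)+\sum_j(M_jW_j+M_j'\ol W_j)+M_0
\end{equation}
for some smooth matrices $M_j$, $M_j'$. Recall that $\varepsilon_j\varepsilon_l^*+\varepsilon_l^*\varepsilon_j=\delta_{jl}$.

\section{Toeplitz operators on CR manifolds}

\subsection{Szeg\H{o} kernel asymptotics}

This subsection collects the results that we quote. The first is Hsiao's theorem; see Theorem 1.2 of \cite[Part I]{hsiao} and the formulas for the phase and the leading term which follow it, and also \cite{hm}.

\begin{thm}\label{t:hsiao}
Under Assumption~\ref{ass}, $S^{(q)}=S_-+S_+$ with ${\rm WF}'(S_\mp)\subset{\rm diag}(\Sigma^\mp\times\Sigma^\mp)$, and
\[S_-(x,y)\equiv\int_0^\infty e^{it\varphi(x,y)}s(x,y,t)\,dt,\qquad s\sim\sum_{j\geq0}s_j(x,y)t^{n-j},\quad s_j\in\cJ^0.\]
The phase $\varphi\in\Cinf(X\times X)$ vanishes exactly on the diagonal, and
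\[\operatorname{Im}\varphi\geq0,\qquad\varphi(x,y)=-\ol{\varphi(y,x)},\qquad d_x\varphi|_{x=y}=-d_y\varphi|_{x=y}=-\omega_0.\]
At each $p\in X$ we have $s_0(p,p)=\frac12\pi^{-n-1}\abs{\mu_1\cdots\mu_n}\,\tau$. There are coordinates centered at $p$, with $z_j=x_{2j-1}+ix_{2j}$ and $\omega_0(p)=dx_{2n+1}$, and constants $\gamma_j$, such that
\begin{align*}
W_j&=\pr_{z_j}-(i\mu_j\ol z_j+\gamma_jx_{2n+1})\pr_{x_{2n+1}}+\textstyle\sum_{l\leq2n}O(\abs x)\pr_{x_l}+O(\abs x^2),\\
\varphi(x,0)&=-x_{2n+1}+i\textstyle\sum_j\abs{\mu_j}\abs{z_j}^2+x_{2n+1}O(\abs x)+O(\abs x^3).
\end{align*}
\end{thm}

Since $\Sigma^-$ and $\Sigma^+$ are disjoint, $S$ inherits from $S^{(q)}$ the relations
\begin{equation}\label{e:S}
S^2\equiv S\equiv S^*,\qquad\Box S\equiv0\equiv S\Box.
\end{equation}
With $W_j$ acting in $x$, the functions $W_j\varphi$ and $\ol W_j\varphi$ vanish on the diagonal. The last two formulas of the theorem are used only through their consequence
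\begin{equation}\label{e:Wphi}
[W_j\varphi]_1=i(\abs{\mu_j}+\mu_j)\ol z_j,\qquad[\ol W_j\varphi]_1=i(\abs{\mu_j}-\mu_j)z_j\qquad\text{at }p.
\end{equation}

\begin{defn}\label{d:szego}
An \emph{amplitude of order} $m\in\mathbb Z$ is a classical symbol $b\sim\sum_{j\geq0}b_j(x,y)t^{n+m-j}$ with $b_j\in\cJ^0$, understood to be cut off near $t=0$. We call $b_0$ its leading coefficient. Let $I(b)$ be the operator with kernel $\int_0^\infty e^{it\varphi}b\,dt$, and let $\cA^m$ be the space of all $B\equiv I(b)$ with $b$ of order $m$. The space $\Psi_{n+m}(X)$ is $\cA^m$ if $n_-\neq n_+$. Otherwise it is the sum of $\cA^m$ and its analogue for $\Sigma^+$.
\end{defn}

We have $I(b)^*=I(b^*)$. Amplitudes can be summed asymptotically, and $\bigcap_m\cA^m$ consists of the smoothing operators. For a homogeneous symbol $a$ with almost analytic extension $\tilde a$, put, near the diagonal,
\[a^\flat(x,y):=\tilde a(x,d_x\varphi(x,y)),\qquad a^\sharp(x,y):=\tilde a(y,-d_y\varphi(x,y)).\]
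Modulo $\cJ^\infty$, these are obtained by substitution in the Taylor series of $a$ along $\Sigma^-$. Both equal $a(x,-\omega_0(x))$ on the diagonal. We need three standard facts about oscillatory integrals with complex phase \cite{ms}; see also \cite[\S1]{bs}.

\begin{itemize}
\item[(F1)] $I(\varphi c\,t^j)\equiv ij\,I(c\,t^{j-1})$ for $c\in\cJ^0$, and $I(c\,t^j)\equiv0$ for $c\in\cJ^\infty$.
\item[(F2)] If $b$ has order $m$ and $I(b)\in\cA^{m-1}$, then $b_0\in\varphi\cJ^0+\cJ^\infty$.
\item[(F3)] If $P\in L^\ell$, then $PI(b)\equiv I(b')$ with $b'\sim\sum_{j\geq0}t^{\ell-j}P_jb$. Here $P_0=\sigma_P^\flat$, and $P_j$ is a differential operator in $x$ of order at most $j$, with coefficients smooth in $(x,y)$. Taking adjoints gives the same statement for $I(b)P$, with derivatives in $y$ and leading coefficient $b_0\sigma_P^\sharp$.
\end{itemize}

Fact (F1) is integration by parts in $t$, and (F2) says that the principal symbol of $I(b)$ is well defined. Fact (F3) is the usual expansion of $e^{-it\varphi}P(e^{it\varphi}b)$, arranged by powers of $t$.

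\subsection{Division by the Kohn Laplacian}

Fix $m\in\mathbb Z$. At $p\in X$, define two operators on $\operatorname{End}E_p$-valued polynomials on $H_pX$ by their action on the monomials $F=\zeta^\alpha\ol\zeta{}^\beta\,e_J\otimes e_K^*$:
\begin{equation}\label{e:N}
\cN F=2\Bigl(\sum_j\alpha_j\abs{\mu_j}+\sum_{j\in J\triangle J_0}\abs{\mu_j}\Bigr)F,\qquad
\cN'F=2\Bigl(\sum_j\beta_j\abs{\mu_j}+\sum_{j\in K\triangle J_0}\abs{\mu_j}\Bigr)F,
\end{equation}
where $\triangle$ is the symmetric difference. Thus $\ker\cN$ consists of the polynomials in $\ol\zeta$ with values in $\tau\operatorname{End}E_p$, and $\ker(\cN+\cN')=\mathbb C\tau$.

\begin{lem}\label{l:transport}
There are first order differential operators $\cT$, $\cT'$ on $\cJ^0$, whose first order coefficients vanish on the diagonal, such that for $u\in\cJ^0$ and $U=I(u\,t^{n+m-1})$,
\begin{equation}\label{e:transport}
\begin{split}
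\Box U&\equiv I\bigl(t^{n+m}\cT u+t^{n+m-1}\Box_xu\bigr),\\
U\Box&\equiv I\bigl(t^{n+m}\cT'u+t^{n+m-1}(\Box_xu^*)^*\bigr).
\end{split}
\end{equation}
If $u\in\cJ^r$, then $[\cT u]_r=\cN[u]_r$ and $[\cT'u]_r=\cN'[u]_r$.
\end{lem}

\begin{proof}
Write $e^{-it\varphi}\Box_x(e^{it\varphi}u)=t^2\psi u+t\cT_0u+\Box_xu$. By \eqref{e:box}, $\psi=\sum_j(W_j\varphi)(\ol W_j\varphi)$ and
\[\cT_0=-i\sum_j\bigl((W_j\varphi)\ol W_j+(\ol W_j\varphi)W_j\bigr)-i\sum_{j,l}\bigl((\ol W_jW_l\varphi)\varepsilon_j\varepsilon_l^*+(W_l\ol W_j\varphi)\varepsilon_l^*\varepsilon_j\bigr)+M,\]
where the matrix $M$ vanishes on the diagonal. By \eqref{e:Wphi}, $\cT_0$ acts on $[u]_r$ as
\[\sum_{j\leq q}2\abs{\mu_j}\bigl(z_j\pr_{z_j}+\varepsilon_j^*\varepsilon_j\bigr)+\sum_{j>q}2\abs{\mu_j}\bigl(\ol z_j\pr_{\ol z_j}+\varepsilon_j\varepsilon_j^*\bigr)=\cN.\]

It remains to absorb the term $t^2\psi u$. From $\Box S\equiv0$ and (F2) we get $\psi s_0\in\varphi\cJ^0+\cJ^\infty$. As $\psi$ is scalar and $s_0$ has no zero on the diagonal, $\psi=h\varphi$ modulo $\cJ^\infty$ for a smooth function $h$. Moreover $h\in\cJ^1$, because $\psi\in\cJ^2$ and $d\varphi\neq0$ on the diagonal. By (F1), $\cT:=\cT_0+i(n+m+1)h$ has the required properties. Finally put $\cT'u:=(\cT u^*)^*$, take adjoints, and use \eqref{e:star}.
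\end{proof}

\begin{lem}[Division]\label{l:division}
Let $c\in\cJ^0$.
\begin{itemize}
\item[\rm(a)] There are $u,v\in\cJ^0$ and an $\operatorname{End}E$-valued symbol $a$, homogeneous of degree $m$, with
\[c=\cT u+\varphi v+s_0a^\sharp\mod\cJ^\infty.\]
If $c\in\cJ^1$, we can take $a=0$ on $\Sigma^-$.
\item[\rm(b)] There are $u,v\in\cJ^0$ with
\[c=(\cT+\cT')u+\varphi v+f(x)(\rho^m)^\flat s_0\mod\cJ^\infty,\]
where $f\in\Cinf(X)$ is defined by $\tau c(x,x)\tau=f(x)s_0(x,x)$. If $c$ vanishes to order $d$ at $(p,p)$, we can take $u$ and $v$ vanishing there to orders $d$ and $d-1$.
\end{itemize}
\end{lem}

\begin{proof}
Near the diagonal write $x=\exp_yw$, and identify $E_x$ with $E_y$ by parallel transport. Expand $c\sim\sum c_r(y,w)$, with $c_r$ a homogeneous polynomial of degree $r$ in $w\in T_yX$, and likewise $u$ and $v$. Expand $a(y,-\omega_0(y)+\eta)\sim\sum a_r(y,\eta)$, where $\eta(R)=0$. By Borel's lemma it suffices to find these Taylor coefficients, and we do so by induction on $r$.

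In (a), the equation in degree $r$ reads
\begin{equation}\label{e:triangular}
\Phi_r(u_r,v_{r-1},a_r)=c_r-(\text{terms determined at earlier steps}),\qquad v_{-1}=0.
\end{equation}
No derivative in $y$ occurs in $\Phi_r$, because the first order coefficients of $\cT$ vanish at $w=0$. So $\Phi_r$ is a map of vector bundles over $X$. We claim that it is onto at each point $p$.

The term $-\omega_0(w)v_{r-1}$ produces all polynomials of degree $r$ vanishing on $H_pX$, so we may restrict to $H_pX$. There $u_r$ produces the range of $\cN$. The covector $-d_y\varphi$ takes on $\ol W_j$ and $W_j$ the values $(W_j\varphi)^*$ and $(\ol W_j\varphi)^*$. By \eqref{e:star} and \eqref{e:Wphi}, one of these two functions has linear part $2i\abs{\mu_j}\ol\zeta_j$. Hence $a_r$ produces every polynomial of degree $r$ in $\ol\zeta$ with values in $\tau\operatorname{End}E_p$, that is, the kernel of $\cN$. Since $\cN$ is diagonal, the claim follows. We can therefore solve \eqref{e:triangular} with a smooth linear right inverse of $\Phi_r$. If $c_0=0$, this gives $a_0=0$.

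For (b), argue in the same way with $\cN+\cN'$ in place of $\cN$. This operator is invertible in every degree $r\geq1$. In degree $0$ its range is $\{F;\ \tau F\tau=0\}$, which contains $c(p,p)-f(p)s_0(p,p)$ by the definition of $f$.

For the last assertion, note that $c$ vanishes to order $d$ at $(p,p)$ exactly when each $c_r$ vanishes to order $d-r$ at $y=p$. In that case $f$ vanishes to order $d$ at $p$. The operators $\cT$ and $\cT'$ do not lower the order of vanishing at $(p,p)$, and multiplication by $\varphi$ raises it by one. By induction, the right side of the equation in degree $r$ vanishes to order $d-r$ at $y=p$. Hence so do $u_r$ and $v_{r-1}$, which are its images under bundle maps.
\end{proof}

Say that an amplitude $b$ has \emph{depth $d$ at $p$} if each $b_j$ vanishes to order $d-2j$ at $(p,p)$. By (F3), composition with a pseudodifferential operator, on either side, preserves this property.

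\begin{thm}\label{t:reduction}
Let $B\equiv I(b)$, with $b$ of order $m$.
\begin{itemize}
\item[\rm(a)] $SB\equiv SA$ for some $A\in L^m$, and we can take $\sigma_A=0$ on $\Sigma^-$ if $b_0\in\cJ^1$. In particular $SB$ and $BS$ belong to $\cA^m$.
\item[\rm(b)] There are unique $f_0,f_1,\ldots\in\Cinf(X)$ such that
\[SBS-\sum_{j=0}^NT_{f_j\rho^{m-j}}\in\cA^{m-N-1}\qquad\text{for all }N\geq0.\]
We have $\tau b_0(x,x)\tau=f_0(x)s_0(x,x)$. If $b$ has depth $d$ at $p$, then $f_j(p)=0$ whenever $2j<d$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Lemma~\ref{l:division}(a) to $b_0$, and choose $A_0\in L^m$ with principal symbol $a$. By \eqref{e:transport}, (F1) and (F3),
\[B\equiv\Box U_0+SA_0+B_1,\qquad U_0,B_1\in\cA^{m-1}.\]
Repeat with $B_1$, and so on, and sum asymptotically. This gives $B\equiv\Box U+SA$ with $\sigma_A=a$, so $SB\equiv SA\in\cA^m$ by \eqref{e:S} and (F3). For $BS$, take adjoints.

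(b) We start with uniqueness. If $P\in L^m$ has scalar principal symbol, the leading coefficient of $[P,S]$ is $(\sigma_P^\flat-\sigma_P^\sharp)s_0\in\cJ^1$. Part (a), applied to $[P,S]$, gives
\begin{equation}\label{e:onesided}
T_P\equiv SP+SA,\qquad A\in L^m,\quad\sigma_A=0\text{ on }\Sigma^-.
\end{equation}
So $T_P\in\cA^m$, with leading coefficient $\sigma_P(x,-\omega_0(x))s_0(x,x)$ on the diagonal. By (F2),
\begin{equation}\label{e:unique}
T_{f\rho^m}\in\cA^{m-1}\ \Longrightarrow\ f=0.
\end{equation}
As $m$ is arbitrary, the $f_j$ are unique.

For existence, apply Lemma~\ref{l:division}(b) to $b_0$, and put $f_0=f$ and $U=I(u\,t^{n+m-1})$. Then
\[B\equiv\Box U+U\Box+f_0\Lambda_mS+B_1,\qquad\text{hence}\qquad SBS\equiv T_{f_0\rho^m}+SB_1S,\]
where $B_1\in\cA^{m-1}$. By (a), $SB_1S\in\cA^{m-1}$. Repeating this step produces $f_1,f_2,\ldots$.

By \eqref{e:transport} and (F1), the $j$-th coefficient of the amplitude of $B_1$ is the sum of $b_{j+1}$, a smooth multiple of $f_0(x)$ and, for $j=0$, the term
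\[i(n+m)v-\Box_xu-(\Box_xu^*)^*.\]
If $b$ has depth $d$ at $p$, this amplitude therefore has depth $d-2$ at $p$. After $j$ steps the depth is $d-2j$, so $f_j(p)=0$ if $d-2j>0$.
\end{proof}

By (a) and (F3), multiplication by $T_P$ on either side maps $\cA^m$ into $\cA^{m+\ell}$ when $P\in L^\ell$. We use this freely below.

\section{Proofs of Theorem~\ref{t:comm} and Theorem~\ref{t:star}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:comm}]
Write $\sigma_P=ft^\ell$ and $\sigma_Q=gt^k$ on $\Sigma^-$, and put $G:=[S,Q]\in\cA^k$. By \eqref{e:S},
\begin{equation}\label{e:defect}
T_PT_Q-T_{PQ}\equiv SPGS,\qquad SGS\equiv0.
\end{equation}
The leading coefficient of $PG$ lies in $\cJ^1$, so $SPGS\in\cA^{\ell+k-1}$ by Theorem~\ref{t:reduction}(b). The same holds with $P$ and $Q$ exchanged, and $[P,Q]\in L^{\ell+k-1}$. This proves the first assertion, $[T_P,T_Q]\in\cA^{\ell+k-1}$.

\emph{Choice of $Q$.} Suppose that $Q'\in L^k$ has a scalar principal symbol equal to $\sigma_Q$ on $\Sigma^-$. Theorem~\ref{t:reduction}(b) for $B=(Q-Q')S$ gives $T_Q-T_{Q'}\in T_{h\rho^{k-1}}+\cA^{k-2}$ for some $h\in\Cinf(X)$. By the first assertion, $[T_P,T_Q-T_{Q'}]\in\cA^{\ell+k-2}$. We may therefore assume that, near $\Sigma^-$,
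\begin{equation}\label{e:adapted}
\sigma_Q=\langle\xi,Y\rangle\langle\xi,R\rangle^{k-1},\qquad Y:=-X_g.
\end{equation}
Both $V=Y$ and $V=R$ satisfy $L_V\omega_0=\gamma\omega_0$, with $\gamma=Rg$ and $\gamma=0$ respectively. For such a field, the function
\[\langle\xi,V\rangle^\flat-\langle\xi,V\rangle^\sharp=(V_x+V_y)\varphi\]
vanishes on the diagonal, and its differential in $x$ there is $-L_V\omega_0=\gamma\,d_x\varphi$. So it lies in the ideal $\varphi\cJ^0+\cJ^2$, and by \eqref{e:adapted} so does $\sigma_Q^\flat-\sigma_Q^\sharp$. By (F1), $G$ has an amplitude $b$ of order $k$ with $b_0\in\cJ^2$.

\emph{Reduction to $[P,Q]$.} Take $A\in L^\ell$ as in \eqref{e:onesided}, so that $SP\equiv SPS-SA$. Then \eqref{e:defect} gives
\[T_PT_Q-T_{PQ}\equiv-S(AG)S.\]
In the notation of (F3), the first two coefficients of $AG$ are $\sigma_A^\flat b_0\in\cJ^3$ and $\sigma_A^\flat b_1+A_1b_0\in\cJ^1$. Thus $AG$ has depth $3$ at every point, and $T_PT_Q-T_{PQ}\in\cA^{\ell+k-2}$ by Theorem~\ref{t:reduction}(b). The symbol of $Q^*$ is also of the form \eqref{e:adapted}, with $\ol g$ for $g$. Applying the result to $P^*$, $Q^*$ and taking adjoints, we get $T_QT_P-T_{QP}\in\cA^{\ell+k-2}$. Hence
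\[[T_P,T_Q]-T_{[P,Q]}\in\cA^{\ell+k-2}.\]

\emph{The bracket.} The principal symbol of $[P,Q]$ is the scalar $iH_{\sigma_Q}\sigma_P$, where $H_a=\pr_\xi a\cdot\pr_x-\pr_xa\cdot\pr_\xi$. The field $H_{\langle\xi,V\rangle}$ is the cotangent lift of $V$. If $L_V\omega_0=\gamma\omega_0$, this lift is tangent to $\Sigma^-$. It equals $V-\gamma t\pr_t$ there, because it preserves the canonical form $-t\omega_0$. So \eqref{e:adapted} and \eqref{e:transversal} give, on $\Sigma^-$,
\[H_{\sigma_Q}\sigma_P=t^{k-1}\bigl(-X_g-(Rg)t\pr_t+(k-1)gR\bigr)(ft^\ell)=\bigl(\{f,g\}+k\,g\,Rf-\ell\,f\,Rg\bigr)t^{\ell+k-1}.\]
By Theorem~\ref{t:reduction}(b) for $B=[P,Q]S$, we conclude that $T_{[P,Q]}-T_{i\{\sigma_P,\sigma_Q\}_-}\in\cA^{\ell+k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:star}]
Let $a=f\rho^\ell$ and $b=g\rho^k$. Then
\[T_aT_b\equiv SBS,\qquad B:=f\Lambda_\ell\,S\,g\Lambda_k\in\cA^{\ell+k}.\]
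Theorem~\ref{t:reduction}(b) gives the expansion and its uniqueness, with $C_j(a,b):=f_j\rho^{\ell+k-j}$ and $f_0=fg$. By \eqref{e:unique} the $C_j$ are bilinear, and Theorem~\ref{t:comm} gives $C_1(a,b)-C_1(b,a)=i\{a,b\}_-$.

Suppose that $f$ and $g$ vanish at $p$ to orders $d_1$ and $d_2$. The amplitude $s(x,y,t)g(y)$ of $Sg$ has depth $d_2$ at $p$. The operators $\Lambda_\ell$ and $\Lambda_k$ preserve depth, and multiplication by $f(x)$ adds $d_1$. So $f_j(p)=0$ whenever $d_1+d_2>2j$. Write $f_j=D_j(f,g)$. Taylor's formula in local coordinates, extended to smooth functions on $X$, now gives
\[D_j(f,g)(p)=\sum_{\abs\alpha+\abs\beta\leq2j}\frac{\pr^\alpha f(p)\,\pr^\beta g(p)}{\alpha!\,\beta!}\,D_j\bigl((x-p)^\alpha,(x-p)^\beta\bigr)(p).\]
Expanding the powers of $x-p$ shows that the last factor is smooth in $p$. Thus $C_j$ is bidifferential of total order at most $2j$. It is universal, because $f_j(p)$ is produced from the amplitude of $B$ by the recursion of Lemma~\ref{l:division}(b) and Theorem~\ref{t:reduction}(b). Terms of depth $2j+1$ at $p$ can be dropped from that recursion, so only finitely many derivatives of the data at $p$ enter.

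Finally, expand the two sides of $(T_aT_b)T_c=T_a(T_bT_c)$. By \eqref{e:unique},
\[\sum_{j+l=r}C_l(C_j(a,b),c)=\sum_{j+l=r}C_l(a,C_j(b,c))\qquad\text{for all }r\geq0,\]
which is the associativity of $*$.
\end{proof}

\end{document}
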